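\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\ep}{\varepsilon}

\title{A Short Proof of Global Regularity for the Degenerate Compressible Navier--Stokes Equations with Large Spherically Symmetric Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Q.~Lei proved that the barotropic compressible Navier--Stokes equations with viscosities $\mu=\rho^\alpha$ and $\lambda=(\alpha-1)\rho^\alpha$ have global classical solutions for large spherically symmetric data in $\R^2$, in $\R^3$ and in a three-dimensional ball. We give one short proof for all three cases, covering his whole range of exponents. The velocity and the effective velocity are estimated in $L^k(\rho\,dx)$ with $k=1/(1-\alpha)$. At this exponent the weight cancels the degeneracy of the viscosity exactly, and we obtain $\nabla\log\rho\in L^k$. Since $k$ exceeds the dimension, the upper and lower bounds of the density follow together.
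\end{abstract}

\section{Introduction and main results}

The density $\rho$ and the velocity $\bu$ of a viscous barotropic gas in a domain $\Omega\subset\R^N$, $N=2,3$, obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\dv(\mu\,\mathbb D\bu)+\nabla(\lambda\dv\bu),
\end{cases}
\end{equation}
where $\mathbb D\bu$ is the symmetric part of $\nabla\bu$. Throughout,
\[
P=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \lambda=(\alpha-1)\rho^\alpha .
\]
The initial data are spherically symmetric:
\begin{equation}\label{data}
\rho(x,0)=\rho_0(r),\qquad \bu(x,0)=\bu_0(x)=u_0(r)\frac xr,\qquad r=|x|.
\end{equation}
We work in one of two settings.

(1) The Cauchy problem: $\Omega=\R^N$, and $(\rho,\bu)\to(\tr,0)$ as $|x|\to\infty$ for a given $\tr>0$.

(2) The Dirichlet problem: $\Omega=B_R\subset\R^3$, and $\bu=0$ on $\partial B_R$. Here $\tr$ denotes the mean of $\rho_0$.

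These viscosities satisfy the relation $\lambda=\rho\mu'-\mu$, under which the system has the additional entropy of Bresch--Desjardins \cite{BD}. This BD entropy and the velocity estimate of Mellet--Vasseur \cite{MV} underlie the global weak solutions of Guo--Jiu--Xin \cite{GJX}, Li--Xin \cite{LX} and Vasseur--Yu \cite{VY}. Large spherically symmetric solutions that are regular up to the center were obtained in a ball by Zhang \cite{Z} and Huang--Meng--Zhang \cite{HMZ}, and in the whole space, for $\alpha=1$, by Chen--Zhang--Zhu \cite{CZZ1}. Lei \cite{Lei} then treated both settings above, for $0.54369<\alpha<1$, $\gamma>1$ if $N=2$, and for $0.67661<\alpha<1$, $1<\gamma<6\alpha-3$ if $N=3$.

Several extensions have appeared since. Chen--Zhang--Zhu \cite{CZZ2} treat $\alpha<1$ and allow vacuum at infinity. Lei--Liang \cite{LL} obtain bounds uniform in time for $\frac12<\alpha\le1$ if $N=2$ and $7-2\sqrt{10}<\alpha\le1$ if $N=3$, and they include $\gamma=6\alpha-3$. K.~Li \cite{Li} dispenses with the BD relation in two dimensions, and Huang--Meng \cite{HM} reach $\frac23<\alpha\le1$ in a three-dimensional ball. Our purpose is to simplify the proof of Lei's theorems; no new range of exponents is claimed.

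Integrals and function spaces are taken over $\Omega$, and $H_0^1=H^1$ when $\Omega=\R^N$. We abbreviate $C([0,T];H^j)$ to $C_tH^j$, $L^p(0,T;H^j)$ to $L^p_tH^j$, and so on. We write $\dot f=f_t+\bu\cdot\nabla f$. The potential energy $K$ and the effective velocity $\bw$ are given by
\[
K(\rho)=\rho\int_{\tr}^{\rho}\frac{P(s)-P(\tr)}{s^2}\,ds,\qquad
\bw=\bu+\bz,\qquad \bz=\rho^{-1}\nabla\rho^\alpha .
\]
The radial components of $\bu$ and $\bw$ are $u$ and $w$. Finally, $\alpha_*=0.67660\ldots$ is the real zero of the increasing polynomial $4\alpha^3-2\alpha^2+\alpha-1$.

The main theorem concerns the whole space.

\begin{theorem}\label{th1}
Let $\Omega=\R^N$ and
\begin{equation}\label{range}
\begin{aligned}
&\tfrac12<\alpha<1,&&1<\gamma<\infty&&\text{if }N=2,\\
&\alpha_*<\alpha<1,&&1<\gamma\le6\alpha-3&&\text{if }N=3.
\end{aligned}
\end{equation}
Suppose that the data \eqref{data} satisfy
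\begin{equation}\label{reg0}
\inf\rho_0>0,\qquad \rho_0-\tr\in H^3,\qquad \bu_0\in H^3 .
\end{equation}
Then the Cauchy problem has a unique global spherically symmetric classical solution such that, for every finite $T$,
\begin{equation}\label{bounds}
C(T)^{-1}\le\rho\le C(T)\quad\text{on }\Omega\times[0,T],
\end{equation}
and
\begin{gather}
\begin{gathered}
\rho-\tr\in C_tH^3,\quad \rho_t\in C_tH^2,\quad \bu\in C_tH^3\cap L^2_tH^4,\\
\bu_t\in C_tH^1\cap L^2_tH^2,\quad \bu_{tt}\in L^2_tL^2,
\end{gathered}\label{reg1}\\
\sqrt t\,\nabla^4\bu,\ \sqrt t\,\nabla^2\bu_t,\ \sqrt t\,\bu_{tt}\in L^\infty_tL^2,\qquad
\sqrt t\,\nabla\bu_{tt}\in L^2_tL^2 .\label{reg2}
\end{gather}
The constant $C(T)$ depends only on $T$, $\tr$, $\alpha$, $\gamma$, $\inf\rho_0$, $\|\rho_0-\tr\|_{H^3}$ and $\|\bu_0\|_{H^2}$.
\end{theorem}

Weighted integrability of the data is not needed for existence, but it persists.

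\begin{theorem}\label{th2}
In Theorem \ref{th1}, suppose also that $|x|^{\eta/2}(\rho_0-\tr,\nabla\rho_0,\bu_0)\in L^2$ for some $\eta>0$. Then $|x|^{\eta/2}(\rho-\tr,\nabla\rho,\bu)\in L^\infty_tL^2$ for every finite $T$.
\end{theorem}

The same proof applies in a ball.

\begin{theorem}\label{th3}
Let $\Omega=B_R\subset\R^3$. Assume \eqref{range}, \eqref{reg0} and
\begin{equation}\label{comp}
\bu_0=0,\qquad \dv(\mu(\rho_0)\mathbb D\bu_0)+\nabla(\lambda(\rho_0)\dv\bu_0)=\nabla P(\rho_0)\qquad\text{on }\partial B_R .
\end{equation}
Then the conclusions of Theorem \ref{th1} hold for the Dirichlet problem, with $C(T)$ depending also on $R$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} contains \cite[Theorem 1.1]{Lei}, including its exact three-dimensional threshold: the substitution $\alpha=1-1/k$ turns the equation for $\alpha_*$ into Lei's equation $2k^3-9k^2+10k-4=0$. Theorems \ref{th1} and \ref{th2} together contain \cite[Theorem 1.2]{Lei}, where weights are used to reach $\alpha>9-6\sqrt2$ in the plane.
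\end{remark}

\begin{remark}
Theorem \ref{th3} corresponds to \cite[Theorem 1.3]{Lei}. The second condition in \eqref{comp} is not listed there, but the conclusion forces it: if $\bu_t\in C_tH^1$ and $\bu$ vanishes on the boundary, then so does $\bu_t(0)$.
\end{remark}

Let us describe the argument. The difficulty lies in \eqref{bounds}. In \cite{Lei,LL,HM} the upper bound is proved first, from moments $\int\rho(|u|^p+|w|^p)\,dx$ with $p>N$, and the lower bound needs a second argument. For this, \cite{Lei,LL} use Lagrangian coordinates and a separate analysis of the far field, while \cite{HM} uses a pointwise bound on $w$ and a comparison principle for the mass of shells. We use instead the identity
\begin{equation}\label{key}
\rho\,|\bw-\bu|^k=\alpha^k|\nabla\log\rho|^k,\qquad k=\frac1{1-\alpha}>N,
\end{equation}
which is immediate from $\bz=\alpha\rho^{\alpha-1}\nabla\log\rho$. The moment of order exactly $k$ therefore controls the oscillation of $\log\rho$, and it excludes concentration and vacuum at once. The viscous term is coercive at this order precisely when $\alpha$ is as in \eqref{range}.

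The second simplification concerns the pressure. We do not integrate it by parts in the moment estimate. We treat it as a term of order zero and absorb it by one pointwise inequality, Lemma \ref{pressure}. The moment estimate is then a linear Gr\"onwall inequality, the same in both dimensions, and it needs neither the mechanical energy estimate nor a bootstrap in $\sup\rho$.

The remaining ingredients are known. The moment method and its quadratic form come from \cite{Z,HMZ,Lei}. Coupled moments of $u$ and $w$, with the BD dissipation as a Gr\"onwall coefficient, appear in \cite{LL} and \cite[Lemmas 2.4 and 3.1]{HM}. The case $\alpha=\frac12$, $k=2$ of \eqref{key} is used in \cite{Li}, as is continuation by maximal parabolic regularity. To our knowledge, the use of \eqref{key} for general $\alpha$ and Lemma \ref{pressure} are new.

Section 2 contains the local theory and standard linear estimates. We prove \eqref{bounds} in Section 3, estimate the derivatives in Section 4, and conclude in Section 5.

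\section{Preliminaries}

We assume \eqref{range} from now on. In particular $\alpha>1-1/N$, so that $\mu>0$ and $\mu+N\lambda>0$. Local well-posedness away from vacuum is then classical. See \cite{Ka,Se} for $\R^N$, and \cite{Va} (also \cite[Lemma 2.1]{HM}) for the ball.

\begin{lemma}\label{local}
Assume \eqref{reg0}, and also \eqref{comp} if $\Omega=B_R$. Then for some $T>0$ the problem has a unique solution in the class
\begin{equation}\label{class}
\inf_{\Omega\times[0,T]}\rho>0,\qquad \rho-\tr\in C_tH^3,\qquad \bu\in C_tH^3\cap L^2_tH^4 .
\end{equation}
For fixed $\Omega,\tr,\alpha,\gamma$, the time $T$ depends only on a positive lower bound for $\rho_0$ and an upper bound for $\|(\rho_0-\tr,\bu_0)\|_{H^3}$.
\end{lemma}

We next record the forms of the equations that we use. Put
\[
\bS=\rho^\alpha\big(\nabla\bu-(1-\alpha)(\dv\bu)I\big),\qquad
\kappa=\frac\gamma\alpha\rho^{\gamma-\alpha},\qquad a=\alpha\rho^{\alpha-1}.
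\]
Note that $\nabla P=\rho\kappa\bz=\rho\kappa(\bw-\bu)$.

\begin{lemma}\label{forms}
A solution in the class \eqref{class} with data \eqref{data} is spherically symmetric and satisfies
\begin{gather}
\rho\dot\bu=\dv\bS+\rho\kappa(\bu-\bw),\qquad \dot\bw=\kappa(\bu-\bw),\label{uw}\\
\bu_t-a\Delta\bu=\bF:=(\bz-\bu)\cdot\nabla\bu-(1-\alpha)\bz\dv\bu-\kappa\bz .\label{heat}
\end{gather}
Moreover, $\rho_t\in C_tH^2$ and $\bu_t\in C_tH_0^1\cap L^2_tH^2$.
\end{lemma}

\begin{proof}
The symmetry follows from uniqueness and the invariance of the problem under $O(N)$. Hence $\nabla\bu$ is a symmetric matrix, the viscous stress equals $\bS$, and $\nabla\dv\bu=\Delta\bu$. This gives the first equation of \eqref{uw}, and \eqref{heat}. The continuity equation implies
\[
(\rho^\alpha)_t+\dv(\rho^\alpha\bu)-(1-\alpha)\rho^\alpha\dv\bu=0 .
\]
Since $\nabla\rho^\alpha=\rho\bz$, the gradient of this identity reads $\rho\dot\bz+\dv\bS=0$. Adding the equation for $\bu$ gives the equation for $\bw$. Finally, $H^2$ is an algebra, so $\rho_t=-\dv(\rho\bu)$ and $\bF$ lie in $C_tH^2$. The claim on $\bu_t$ now follows from \eqref{heat}.
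\end{proof}

In particular $\bu,\bw\in C_tH^2\cap C^1_tH^1$. This justifies the formula $\frac d{dt}\int\rho f\,dx=\int\rho\dot f\,dx$ for $f=|\bu|^p$ and $f=|\bw|^p$, $p\ge2$.

The last two lemmas of this section are not needed for the density bounds. The first is the $L^q$ estimate for linear parabolic equations (\cite{Kr} for $\R^N$, \cite{DK} for bounded domains), combined with the parabolic Sobolev embedding \cite[Chapter II, Lemma 3.3]{LSU}. Both are applied to $f-f(0)$, extended by zero to $t<0$.

\begin{lemma}\label{linear}
Let $N<q<\infty$ and $0<\delta\le1$. Let $a(x,t)$ be any measurable function with $\Lambda^{-1}\le a\le\Lambda$ and $|a(x,t)-a(x',t)|\le\Lambda|x-x'|^\delta$. Suppose that $f\in L^q_tW^{2,q}$, $f_t\in L^q_tL^q$, $f(0)\in W^{2,q}$, and $f=0$ on $\partial\Omega$. Then
\[
\|f\|_{L^q_tW^{2,q}}+\|f\|_{L^\infty_tL^\infty}\le C\big(\|f_t-a\Delta f\|_{L^q_tL^q}+\|f(0)\|_{W^{2,q}}\big).
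\]
If $q>N+2$, the same bound holds for $\|\nabla f\|_{L^\infty_tL^\infty}$. The constant depends only on $\Omega,q,\delta,\Lambda$ and an upper bound for $T$.
\end{lemma}

The second collects Moser's inequalities \cite[Section 2.1]{Ma}, which pass to a ball by extension, and the regularity estimate for the Laplacian.

\begin{lemma}\label{moser}
Let $j\ge0$ be an integer, let $|\beta|+|\beta'|\le j$, and let $\Phi\in C^\infty(0,\infty)$. Then
\begin{align}
\|\partial^\beta f\,\partial^{\beta'}g\|_{L^2}&\le C\big(\|f\|_{L^\infty}\|g\|_{H^j}+\|g\|_{L^\infty}\|f\|_{H^j}\big),\label{m1}\\
\|\Phi(\rho)-\Phi(\tr)\|_{H^j}&\le C\|\rho-\tr\|_{H^j},\label{m2}\\
\|f\|_{H^{j+2}}&\le C\big(\|\Delta f\|_{H^j}+\|f\|_{L^2}\big)\qquad\text{if }f\in H^1_0.\label{ell}
\end{align}
The constant in \eqref{m2} depends on $\Phi$, $\tr$ and positive upper and lower bounds for $\rho$.
\end{lemma}

\section{Upper Bound and Lower Bound of the Density}

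In this section and the next, $(\rho,\bu)$ is a solution on $[0,T]$ as in Lemma \ref{forms}. The positive constants $c$ and $C$ depend only on the quantities listed in Theorem \ref{th1} (and on $R$ for the ball). They depend on $T$ only through an upper bound.

We begin with the BD entropy. Set
\[
\sigma=\frac{\gamma+\alpha-1}2,\qquad D(t)=\int|\nabla\rho^\sigma|^2dx .
\]

\begin{lemma}\label{bd}
We have $\int_0^TD\,dt\le C$. Moreover, there is $L\le C$ such that for every time $t$ and radius $r$ one can find radii $r_1\ge r/2$ and $r_2$, both within distance $L$ of $r$, with
\begin{equation}\label{anchor}
\rho(r_1,t)\le2\tr,\qquad \rho(r_2,t)\ge\tr/2 .
\end{equation}
\end{lemma}

\begin{proof}
The continuity equation gives $K_t+\dv(K\bu)+(P-P(\tr))\dv\bu=0$, and hence $\frac d{dt}\int K\,dx=\int\bu\cdot\nabla P\,dx$. Multiplying $\rho\dot\bw=-\nabla P$ by $\bw$, integrating and adding, we find
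\[
\frac d{dt}\int\Big(\frac12\rho w^2+K(\rho)\Big)dx=-\int\bz\cdot\nabla P\,dx=-\frac{\alpha\gamma}{\sigma^2}D .
\]
As $K\ge0$, both $\int_0^TD\,dt$ and $\sup_t\int K(\rho)\,dx$ are at most $C$.

Outside $[\tr/2,2\tr]$ we have $K\ge c$, so the set where $\rho(\cdot,t)\notin[\tr/2,2\tr]$ has measure at most $C$. In $\R^N$, choose $L$ so that $|B_L|$ exceeds this bound. The shell $r\le|x|\le r+L$ has volume at least $|B_L|$, so it contains a point where $\tr/2\le\rho\le2\tr$. In the ball take $L=R$. The mean of $\rho$ remains $\tr$, which provides $r_2$. It also provides $r_1\in[R/2,R]$, because that shell fills more than half of the ball.
\end{proof}

The next inequality is the only place where the upper bound on $\gamma$ is used.

\begin{lemma}\label{pressure}
For every $\ep>0$ there is $C_\ep$ such that, at all points with $r>0$,
\begin{equation}\label{kappa}
\kappa\le\ep\,\frac{\rho^{\alpha-1}}{r^2}+C_\ep\big(1+D(t)\big).
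\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=\dfrac{2(2\alpha-1)}{\gamma+1-2\alpha}>0$. Integrate $\partial_r\rho^\sigma$ from $r_1$ to $r$. By \eqref{anchor} and the Cauchy--Schwarz inequality,
\begin{equation}\label{radial}
\rho^{\gamma+\alpha-1}(r,t)\le C+CD(t)\int_{r/2}^{r+L}s^{1-N}ds\le C\big(1+D(t)\big)\big(1+r^{-\theta}\big).
\end{equation}
Indeed, for $N=2$ the integral is $\log(2+2L/r)$. For $N=3$ it is at most $2/r$, and $\gamma\le6\alpha-3$ means exactly that $\theta\ge1$.

Inequality \eqref{kappa} is obvious where $\rho\le1$ or $\kappa\le\ep\rho^{\alpha-1}r^{-2}$. At any other point we have $\rho>1$ and $r^{-2}\le C_\ep\rho^{\gamma+1-2\alpha}$, so that $1+r^{-\theta}\le C_\ep\rho^{2\alpha-1}$. Dividing \eqref{radial} by $\rho^{2\alpha-1}$ then gives $\rho^{\gamma-\alpha}\le C_\ep(1+D)$.
\end{proof}

We can now bound the moments up to the order $k=1/(1-\alpha)$.

\begin{lemma}\label{moments}
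For $2\le p\le k$, the moment $E_p(t)=\int\rho(|u|^p+|w|^p)\,dx$ satisfies $E_p\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Put $m=N-1$. The matrix $\nabla\bu$ has the eigenvalue $u_r$ in the radial direction and $u/r$ in the $m$ tangential directions. For $\nabla(|u|^{p-2}\bu)$ the corresponding eigenvalues are $(p-1)|u|^{p-2}u_r$ and $|u|^{p-2}u/r$. Therefore
\[
\bS:\nabla(|u|^{p-2}\bu)=\rho^\alpha|u|^{p-2}\Big[\alpha(p-1)u_r^2-mp(1-\alpha)u_r\frac ur+m\big(1-m(1-\alpha)\big)\frac{u^2}{r^2}\Big].
\]
The quadratic form in brackets is positive definite if and only if
\[
m(1-\alpha)^2\frac{p^2}{p-1}<4\alpha\big(1-m(1-\alpha)\big).
\]
The left side increases with $p\ge2$ and equals $m(1-\alpha)/\alpha$ at $p=k$. There the condition becomes $4\alpha^3+\alpha-1>0$ if $N=2$, and $4\alpha^3-2\alpha^2+\alpha-1>0$ if $N=3$. These are the assumptions $\alpha>\frac12$ and $\alpha>\alpha_*$. So the bracket is at least $c_0u^2/r^2$ for some $c_0>0$.

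Multiply the two equations in \eqref{uw} by $|u|^{p-2}\bu$ and $\rho|w|^{p-2}\bw$ respectively, integrate and add:
\[
\frac1pE_p'+c_0\int\rho^\alpha\frac{|u|^p}{r^2}dx
\le\int\rho\kappa\,(u-w)\big(|u|^{p-2}u+|w|^{p-2}w\big)dx
\le4\int\rho\kappa|u|^pdx .
\]
The last step holds because $(u-w)(|u|^{p-2}u+|w|^{p-2}w)$ is nonpositive if $|w|\ge|u|$, and is at most $4|u|^p$ otherwise. Lemma \ref{pressure} with $\ep=c_0/4$ now yields
\[
E_p'\le C(1+D)E_p .
\]
Since $\bu_0,\nabla\rho_0\in H^2\subset L^2\cap L^\infty$, we have $E_p(0)\le C$. Gr\"onwall's inequality and Lemma \ref{bd} finish the proof.
\end{proof}

\begin{lemma}\label{density}
On $\Omega\times[0,T]$ we have $C^{-1}\le\rho\le C$ and
\begin{equation}\label{holder}
|\log\rho(r,t)-\log\rho(r',t)|\le C|r-r'|^{1-N/k}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key} and Lemma \ref{moments}, $\|\nabla\log\rho\|_{L^k}^k\le CE_k\le C$. Since $k>N$, H\"older's inequality gives, for $r<r'$,
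\[
\int_r^{r'}|\partial_s\log\rho|\,ds\le C\Big(\int_r^{r'}s^{-\frac{N-1}{k-1}}ds\Big)^{1-\frac1k}\le C(r'-r)^{1-N/k}.
\]
This proves \eqref{holder}. Comparing $r$ with the radii $r_1$ and $r_2$ in \eqref{anchor}, we obtain $|\log\rho|\le C$.
\end{proof}

\section{Higher Order Estimates}

From here on the constants may also depend on $\|\bu_0\|_{H^3}$. We first obtain Lipschitz bounds, after which the remaining estimates are linear.

\begin{lemma}\label{lip}
On $\Omega\times[0,T]$ we have $|\bu|+|\nabla\bu|+|\nabla\rho|+|\rho_t|\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{density}, the coefficient $a$ in \eqref{heat} meets the hypotheses of Lemma \ref{linear}. The function $\bu$ has the regularity required there for $q\le6$, since $H^1\subset L^q$. Suppose that for some $q\in(N,6]$,
\begin{equation}\label{q}
\|\bu\|_{L^\infty_tL^q}+\|\bw\|_{L^\infty_tL^q}\le C .
\end{equation}
The interpolation inequality $\|\nabla\bu\|_{L^\infty}\le\ep\|\bu\|_{W^{2,q}}+C_\ep\|\bu\|_{L^q}$ then shows that, for any $\ep>0$,
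\[
\|\bF\|_{L^q}\le C(1+\|\nabla\bu\|_{L^\infty})\le\ep\|\bu\|_{W^{2,q}}+C_\ep .
\]
Apply Lemma \ref{linear} to each component of \eqref{heat} and absorb the term with $\ep$. We get $|\bu|\le C$, and also $|\nabla\bu|\le C$ if $q=6$. Integrating $\dot\bw=\kappa(\bu-\bw)$ along particle paths then gives $|\bw|\le C$, and so $|\nabla\rho|\le C$.

By Lemmas \ref{moments} and \ref{density}, \eqref{q} holds for $q=\min\{k,6\}$. Hence $\bu$ and $\bw$ are bounded, and therefore \eqref{q} also holds for $q=6$. This bounds $\nabla\bu$, and the continuity equation bounds $\rho_t$.
\end{proof}

\begin{lemma}\label{h3}
We have $\|\rho-\tr\|_{H^3}+\|\bu\|_{H^3}\le C$ on $[0,T]$, and $\bu_{tt}\in L^2_tL^2$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ and $|\beta|\le j$. The commutator $[\partial^\beta,a]\Delta\bu$ is a sum of products of a derivative of $\nabla a$ and a derivative of $\nabla\bu$, of total order $|\beta|$. The fields $\bz$ and $\kappa\bz$ are gradients of smooth functions of $\rho$. So \eqref{m1}, \eqref{m2} and Lemma \ref{lip} give
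\[
\|\bF\|_{H^j}+\|[\partial^\beta,a]\Delta\bu\|_{L^2}\le C\big(\|\rho-\tr\|_{H^{j+1}}+\|\bu\|_{H^{j+1}}\big).
\]
Insert this in $a\,\partial^\beta\Delta\bu=\partial^\beta(\bu_t-\bF)-[\partial^\beta,a]\Delta\bu$ and use \eqref{ell}. The term $\|\bu\|_{H^{j+1}}$ is absorbed by interpolation, since $\|\bu\|_{L^2}^2\le CE_2\le C$. Thus
\begin{equation}\label{elliptic}
\|\bu\|_{H^{j+2}}\le C\big(1+\|\rho-\tr\|_{H^3}+\|\bu_t\|_{H^j}\big),\qquad j=1,2 .
\end{equation}
It therefore suffices to bound $Y=1+\|\rho-\tr\|_{H^3}^2+\|\bu_t\|_{H^1}^2$.

The time derivative of \eqref{heat} is
\begin{equation}\label{heat2}
\bu_{tt}-a\Delta\bu_t=\bG:=a_t\Delta\bu+\bF_t .
\end{equation}
By Lemma \ref{lip} and the continuity equation,
\begin{gather*}
|\bG|\le C\big(|\nabla^2\bu|+|\bu_t|+|\nabla\bu_t|+|\rho_t|+|\nabla\rho_t|\big),\\
\|\rho_t\|_{H^1}\le C\big(\|\rho-\tr\|_{H^2}+\|\bu\|_{H^2}\big).
\end{gather*}
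With \eqref{elliptic} this gives $\|\bG\|_{L^2}^2\le CY$; in particular $\bu_{tt}\in L^2_tL^2$. Multiplying \eqref{heat2} by $\bu_t-\Delta\bu_t$, integrating and using \eqref{ell}, we obtain
\begin{equation}\label{ut}
\frac d{dt}\|\bu_t\|_{H^1}^2+c\|\bu_t\|_{H^2}^2\le CY .
\end{equation}

For $|\beta|\le3$ the continuity equation gives
\[
(\partial_t+\bu\cdot\nabla)\partial^\beta(\rho-\tr)=-\rho\,\partial^\beta\dv\bu+R_\beta .
\]
Here $R_\beta$ is a sum of products of a derivative of $\nabla\rho$ and a derivative of $\nabla\bu$, of total order at most $2$. So $\|R_\beta\|_{L^2}^2\le CY$ by \eqref{m1} and \eqref{elliptic}. The $L^2$ estimate for transport by the Lipschitz field $\bu$, followed by \eqref{elliptic} with $j=2$, yields
\[
\frac d{dt}\|\rho-\tr\|_{H^3}^2\le CY+CY^{1/2}\|\bu\|_{H^4}\le CY+CY^{1/2}\|\bu_t\|_{H^2}.
\]
Adding \eqref{ut} and using Young's inequality, we get $Y'\le CY$. Since $Y(0)\le C$ by \eqref{heat}, the lemma follows.
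\end{proof}

\begin{lemma}\label{smoothing}
The solution satisfies \eqref{reg2}.
\end{lemma}

\begin{proof}
We first check that $\bG_t=a_{tt}\Delta\bu+a_t\Delta\bu_t+\bF_{tt}$ lies in $L^2_tH^{-1}$. We know \eqref{reg1}, and so $\rho_{tt}=-\dv(\rho\bu)_t\in L^2_tH^1$. Products of two $H^1$ functions lie in $L^2$, so the first two terms of $\bG_t$ are in $L^2_tL^2$. Each component $b$ of $\bu$, $\bz$ or $\kappa\bz$ satisfies
\[
b\in C_tH^2,\qquad b_t\in C_tH^1,\qquad b_{tt}\in L^2_tL^2,
\]
and $\bF$ is a linear combination of terms of the forms $b$ and $b\nabla\bu$. In
\[
(b\nabla\bu)_{tt}=b_{tt}\nabla\bu+2b_t\nabla\bu_t+b\nabla\bu_{tt},
\]
the first two terms are in $L^2_tL^2$. The third is in $L^2_tH^{-1}$, because multiplication by an $H^2$ function is bounded on $H^1_0$.

Now write $f^h(t)=h^{-1}(f(t+h)-f(t))$ for $0<t<T-h$, and let $\bv=(\bu_t)^h$. By \eqref{heat2},
\[
\bv_t-a\Delta\bv=\mathbf g:=\bG^h+a^h\Delta\bu_t(\cdot+h).
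\]
Uniformly in $h$, $\bv$ is bounded in $L^2_tL^2$ and $\mathbf g$ is bounded in $L^2_tH^{-1}$. Since $\nabla a$ is bounded, testing with $t\bv$ gives
\[
\frac d{dt}\big(t\|\bv\|_{L^2}^2\big)+ct\|\nabla\bv\|_{L^2}^2\le C\big(\|\bv\|_{L^2}^2+\|\mathbf g\|_{H^{-1}}^2\big).
\]
Integrating and letting $h\to0$, we find $\sqrt t\,\bu_{tt}\in L^\infty_tL^2\cap L^2_tH^1$. As $\bG\in L^\infty_tL^2$, \eqref{heat2} and \eqref{ell} give $\sqrt t\,\bu_t\in L^\infty_tH^2$. Then \eqref{elliptic} gives $\sqrt t\,\bu\in L^\infty_tH^4$.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3}]
Let $[0,T^*)$ be the maximal interval of existence of the solution given by Lemma \ref{local}, and suppose that $T^*<\infty$. Lemmas \ref{density} and \ref{h3} bound $\rho^{-1}$ and $\|(\rho-\tr,\bu)\|_{H^3}$ uniformly on $[0,T^*)$. In the ball, \eqref{comp} holds at every time, because $\bu,\bu_t\in C_tH_0^1$. So Lemma \ref{local} continues the solution from any $t<T^*$ for a length of time independent of $t$. This is impossible for $t$ close to $T^*$, and hence $T^*=\infty$.

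Uniqueness is part of Lemma \ref{local}. The bounds \eqref{bounds}, with the stated dependence of the constant, are Lemma \ref{density}. The symmetry and the regularity \eqref{reg1}--\eqref{reg2} come from Lemmas \ref{forms}, \ref{h3} and \ref{smoothing}. By interpolation, $\nabla^2\bu$ and $\bu_t$ belong to $C((0,T];H^{7/4})$, so they are continuous for $t>0$. Since $\nabla\rho,\rho_t\in C_tH^2$ are continuous as well, the solution is classical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\omega=\min\{(1+|x|)^\eta,n\}$, so that $|\nabla\omega|\le\eta\omega$, and set
\[
W=\int\omega\big(|\rho-\tr|^2+\rho u^2+\rho w^2\big)dx .
\]
Test the continuity equation with $\omega(\rho-\tr)$, and the two equations in \eqref{uw} with $\omega\bu$ and $\omega\rho\bw$. Using $\bS:\nabla\bu\ge(1-N(1-\alpha))\rho^\alpha|\nabla\bu|^2$ and Lemmas \ref{density} and \ref{lip}, we obtain
\[
W'+c\int\omega|\nabla\bu|^2dx\le CW+C\int\omega|\nabla\bu|\big(|\bu|+|\rho-\tr|\big)dx,
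\]
with constants that depend on $\eta$ but not on $n$. By Young's inequality, $W'\le CW$. Apply Gr\"onwall's inequality and let $n\to\infty$. The theorem follows, because $|\nabla\rho|$ and $|w-u|$ are comparable.
\end{proof}

\end{document}
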